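\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}

\begin{document}

\title{A Jordan--H\"older formula for the largest $\pi$-subgroups of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a set of odd primes, and let $\lambda_\pi(G)$ be the greatest order of a $\pi$-subgroup of a finite group $G$. We prove that $\lambda_\pi(G)$ is, for every $G$, the product of the values of $\lambda_\pi$ on the composition factors of $G$ if and only if $\pi$ does not contain both $3$ and $13$. For such $\pi$, the $\pi$-subgroups of greatest order behave like Hall subgroups with respect to normal subgroups and quotients in all finite groups. For an arbitrary complete class of groups we prove a dichotomy: either the analogous formula holds, or the greatest order is NP-hard to compute in permutation groups. The second alternative occurs for solvable subgroups and for subgroups of odd order.
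\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\pi$ a set of primes. A $\pi$-subgroup $H$ of $G$ is a {\it $\pi$-Hall subgroup} if no prime in $\pi$ divides $|G:H|$. Induction in the theory of such subgroups rests on one fact \cite[Lemma~1]{Hall}: if $A$ is normal in $G$, then $H\cap A$ and $HA/A$ are $\pi$-Hall subgroups of $A$ and $G/A$.

A nonsolvable group often has no $\pi$-Hall subgroup. Wielandt \cite{Wielandt} proposed to study the $\pi$-subgroups of an arbitrary finite group through its composition factors. He worked with subgroups that are maximal by inclusion, and observed that this property survives neither intersection with a normal subgroup nor passage to a quotient. Here we maximize the order instead.

A nonempty class $\X$ of finite groups is {\it complete} if it is closed under subgroups, homomorphic images and extensions. Examples are the $\pi$-groups and the solvable groups. Let $\lambda_\X(G)$ be the greatest order of an $\X$-subgroup of $G$, and call the $\X$-subgroups of this order {\it largest}. If $S_1,\dots,S_m$ are the factors of a composition series of $G$, put
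$$\Lambda_\X(G)=\lambda_\X(S_1)\cdots\lambda_\X(S_m).$$
For the class of $\pi$-groups we write $\lambda_\pi$ and $\Lambda_\pi$. Since $|H|=|H\cap A|\,|HA/A|$, we always have $\lambda_\X(G)\le\Lambda_\X(G)$.

\medskip
\noindent{\bf Problem.} For which $\X$ is $\lambda_\X(G)=\Lambda_\X(G)$ in every finite group $G$?
\medskip

For the class of $p$-groups this equality is Sylow's existence theorem, and for solvable $G$ it is Hall's. Our main result solves the problem for all sets of odd primes.

\begin{thm}[Main theorem]\label{main}
For a set $\pi$ of odd primes the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\lambda_\pi(G)=\Lambda_\pi(G)$ for every finite group $G$.
\item Whenever $H$ is a largest $\pi$-subgroup of a finite group $G$ and $A$ is normal in $G$, the groups $H\cap A$ and $HA/A$ are largest $\pi$-subgroups of $A$ and $G/A$.
\item $\{3,13\}\not\subseteq\pi$.
\end{enumerate}
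\end{thm}

The next theorem says that, where the formula fails, no efficiently computable correction to it exists unless $\mathrm{P}=\mathrm{NP}$. Call a nonabelian simple group $S$ {\it $\X$-stable} if every $\X$-subgroup of $\Out(S)$ fixes a conjugacy class of largest $\X$-subgroups of $S$. For a graph $\Gamma$, let $\tau(\Gamma)$ be the least size of a vertex cover, that is, of a set of vertices meeting every edge.

\begin{thm}\label{dich}
Let $\X$ be a complete class.
\begin{enumerate}[{\rm(a)}]
\item If all nonabelian composition factors of $G$ are $\X$-stable, then $\lambda_\X(G)=\Lambda_\X(G)$.
\item Let $S$ be a nonabelian simple group that is not $\X$-stable. There is a prime $r$ with the following property. From any graph $\Gamma=(V,E)$ one can construct in polynomial time a permutation group $G_\Gamma$ of degree $O(|V|+|E|)$, all of whose nonabelian composition factors are isomorphic to $S$, such that
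$$\lambda_\X(G_\Gamma)=\Lambda_\X(G_\Gamma)\,r^{-\tau(\Gamma)}.$$
Hence $\lambda_\X$ is NP-hard to compute for permutation groups with no nonabelian composition factor other than $S$. For some $c>1$ it is NP-hard even to estimate it within a factor $c^n$, where $n$ is the degree.
\end{enumerate}
\end{thm}

Let $\pi(\X)$ be the set of primes dividing the orders of groups in $\X$.

\begin{thm}\label{even}
Let $\X$ be a complete class other than the class of all finite groups. If $\pi(\X)$ contains $2$ and one of $3,5,7$, then some simple group is not $\X$-stable.
\end{thm}

In particular, the order of a largest solvable subgroup of a permutation group is NP-hard to compute. By Theorems~\ref{main} and~\ref{dich}, so is the order of a largest subgroup of odd order. In contrast, Sylow subgroups \cite{Kantor} and composition factors \cite{Luks} can be found in polynomial time. We do not solve the Problem when $2\in\pi(\X)$ and $3,5,7\notin\pi(\X)$. In that case Theorem~\ref{dich} only reduces it to simple groups.

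The closest earlier results concern groups whose composition factors have Hall subgroups. Gross \cite{Gross86,Gross87} proved that, for $2\notin\pi$, a group has a $\pi$-Hall subgroup as soon as its composition factors do. For the sets in Theorem~\ref{main}(c) this is the special case $\Lambda_\pi(G)=|G|_\pi$ of our formula. An existence criterion for arbitrary $\pi$ is given in \cite{RV}. The normal subgroups that may be factored out without changing the conjugacy classes of maximal $\X$-subgroups are determined in \cite{GRV}. Manzaeva, Revin and Vdovin \cite{MRV} showed that the full Sylow $\pi$-theorem passes to overgroups of a $\pi$-Hall subgroup.

Like \cite{MRV}, we study the overgroups of a distinguished $\pi$-subgroup in a simple group of Lie type, and we depend on the classification of finite simple groups. We do not need to list the largest $\pi$-subgroups of the simple groups. By induction it is enough to place one of them in a proper subgroup whose conjugacy class is suitably invariant.

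\section{Notation and preliminary results}

For groups of Lie type we follow \cite{GLS}. The symbols $\SL_n^+(q)$ and $\SL_n^-(q)$ stand for the special linear and unitary groups, and $n_\pi$ is the $\pi$-part of an integer $n$. We use freely the solvability of groups of odd order and of outer automorphism groups of simple groups.

Fix a complete class $\X$ and put $\pi=\pi(\X)$. Then $\X$ consists of $\pi$-groups and contains all solvable $\pi$-groups. We omit $\X$ from $\lambda_\X$, $\Lambda_\X$ and ``$\X$-stable''. For a nonabelian simple group $S$, a subgroup of $\Out(S)$ is {\it admissible} if it fixes an $S$-class of largest $\X$-subgroups of $S$. Thus $S$ is stable exactly when all $\pi$-subgroups of $\Out(S)$ are admissible. If $S\le G$, then $\Out_G(S)$ is the image of $N_G(S)$ in $\Out(S)$.

The first lemma adapts a standard Frattini argument, used for Hall subgroups in \cite{Gross86}.

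\begin{lem}\label{ext}
Let $N=S_1\times\dots\times S_m$ be normal in $G$, where the $S_i$ are nonabelian simple, and let $G/N\in\X$.
\begin{enumerate}[{\rm(a)}]
\item Let $H$ be an $\X$-subgroup with $HN=G$. If $\Out_G(S_i)$ is not admissible, then the projection of $H\cap N$ to $S_i$ has order less than $\lambda(S_i)$.
\item We have $\lambda(G)=|G:N|\prod_i\lambda(S_i)$ if and only if every $\Out_G(S_i)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The projection in (a) is normalized by $N_H(S_i)$, and $N_G(S_i)=N\,N_H(S_i)$. So its $S_i$-class is fixed by $\Out_G(S_i)$. This proves (a) and the ``only if'' part of (b).

Suppose that every $\Out_G(S_i)$ is admissible. In one factor $S_i$ from each $G$-orbit choose an $N_G(S_i)$-invariant class of largest $\X$-subgroups, and carry it to the other factors by conjugation. Pick $U_i\le S_i$ in these classes and put $U=U_1\times\dots\times U_m$. The $N$-class of $U$ is $G$-invariant, so $G=N\,N_G(U)$. By the maximality of the $U_i$, the group $N_N(U)/U$ is a $\pi'$-group. By the Schur--Zassenhaus theorem it has a complement $H/U\simeq G/N$ in $N_G(U)/U$. Then $H\in\X$, and $H$ has the required order.
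\end{proof}

\begin{lem}\label{formula}
If all nonabelian composition factors of $G$ are stable, then $\lambda(G)=\Lambda(G)$.
\end{lem}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G$. By induction $G/N$ has an $\X$-subgroup $M/N$ of order $\Lambda(G/N)$. We need an $\X$-subgroup of $M$ of order $|M:N|\Lambda(N)$. If $N$ is an abelian $\pi$-group, take $M$. If $N$ is an abelian $\pi'$-group, take a complement to $N$ in $M$. If $N$ is nonabelian, apply Lemma~\ref{ext}(b) to $M$.
\end{proof}

A simple group $S$ of Lie type in characteristic $p$, other than the Tits group, can be written as $S=O^{p'}(\oG_F)$. Here $\oG$ is a simple adjoint algebraic group and $\oG_F$ is the group of fixed points of a Steinberg endomorphism $F$. Let $\sigma$ be the standard Frobenius map $x_\alpha(a)\mapsto x_\alpha(a^p)$, defined with respect to a maximal torus $T_0$. We may assume that $F$ stabilizes $T_0$ and commutes with $\sigma$. We need the following standard facts (see \cite[Chapters~2 and~3]{GLS}).
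\begin{itemize}
\item $\oG_F=S\,T_F$ for every $F$-stable maximal torus $T$.
\item $\oG_F\langle\sigma\rangle$ induces a subgroup of index at most $2$ in $\Aut(S)$, unless $S=\POm_8^+(q)$.
\item (Borel--Tits) A subgroup $U\le\oG_F$ with $O_p(U)\ne1$ lies in a proper $F$-stable parabolic subgroup.
\end{itemize}
A subgroup of $\oG$ is {\it toral} if it lies in a torus.

\begin{lem}\label{maxrank}
Let $\oH$ be an $F$-stable closed connected subgroup containing a maximal torus of $\oG$. Then the $S$-classes of $\oH$ and of $N_S(\oH)$ are invariant under $\oG_F\langle\sigma\rangle$.
\end{lem}

\begin{proof}
Choose an $F$-stable maximal torus $T=gT_0g^{-1}$ of $\oH$. Since $\oG_F=S\,T_F$, the $S$-class of $\oH$ is its $\oG_F$-class. The group $g^{-1}\oH g$ is generated by $T_0$ and some root subgroups, so it is $\sigma$-stable. Hence $\sigma(\oH)=y\oH y^{-1}$, where $y=\sigma(g)g^{-1}$.

The element $n=g^{-1}F(g)$ normalizes $T_0$, and $\sigma$ acts trivially on the Weyl group. Therefore
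$$y^{-1}F(y)=g\,\sigma(n)n^{-1}g^{-1}\in T.$$
By the Lang--Steinberg theorem this element equals $zF(z)^{-1}$ for some $z\in T$. Then $yz\in\oG_F$, and $yz$ conjugates $\oH$ to $\sigma(\oH)$.
\end{proof}

Part (a) of the next lemma is the theorem on torsion primes \cite{Steinberg}. Part (b) is read off from the lists of nontoral subgroups and their normalizers in \cite{Griess} and \cite[Section~8]{AGMV}. These lists hold in every characteristic different from $t$; see \cite{ADL}.

\begin{lem}\label{nontoral}
Let $t\ne p$ be an odd prime, and let $E$ be a nontoral elementary abelian $t$-subgroup of $\oG$.
\begin{enumerate}[{\rm(a)}]
\item $\oG$ has type $A_n$, $F_4$, $E_6$, $E_7$ or $E_8$.
\item Suppose that $\oG$ is exceptional and $N_{\oG}(E)$ is irreducible on $E$. Then either $t=3$ and $|E|\in\{9,27\}$, or $t=5$ and $\oG$ has type $E_8$. In the latter case $E$ is unique up to conjugacy, $C_{\oG}(E)=E$, $|E|=5^3$ and $N_{\oG}(E)/E\simeq\SL_3(5)$.
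\end{enumerate}
\end{lem}

\begin{lem}\label{linear}
Let $Y\le\GL_d(\overline{\F}_p)$ have odd order, and let $Z$ be its subgroup of scalar matrices.
\begin{enumerate}[{\rm(a)}]
\item If $Y\le\GL_d(q)$ with $q$ odd and $O_p(Y)=1$, then $|Y|<q^{3d/2}$.
\item Suppose that every abelian normal subgroup of $Y$ lies in $Z$. Then $d$ has a divisor $e=\prod t^{a_t}$, all of whose prime factors $t$ divide $|Z|$, such that $|Y/Z|$ divides $\prod t^{2a_t}|\Sp_{2a_t}(t)|$.
\item If $d=3$ and $Y$ is irreducible, then $Y$ has a diagonalizable normal subgroup of index $3$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $Y$ acts faithfully on the direct sum of the composition factors of $\F_q^d$. So the P\'alfy--Wolf bound for odd order and odd characteristic \cite[Theorem~3.5]{MW} applies.

In (b), by \cite[Corollary~1.10]{MW}, the Fitting subgroup of $Y$ is a central product of $Z$ and extraspecial groups $t^{1+2a_t}$, and the quotient by it embeds in $\prod\Sp_{2a_t}(t)$. Every irreducible constituent of the Fitting subgroup has degree $e=\prod t^{a_t}$, so $e$ divides $d$.

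In (c), $Y$ has a nonscalar abelian normal subgroup. Otherwise $Y/Z$ would be a $3$-group by (b), so $Y$ would be nilpotent and nonabelian, and such a group has a noncentral abelian normal subgroup. By Clifford's theorem $Y$ transitively permutes three weight spaces of this subgroup. The kernel of that action is as required.
\end{proof}

The last lemma shows where the pair $\{3,13\}$ comes from.

\begin{lem}\label{d4}
Let $S=\POm_8^+(q)$, where $2\notin\pi$ and $p\in\pi$. If $q=3$ and $13\in\pi$, then triality fixes no class of largest $\pi$-subgroups of $S$. Otherwise a Borel subgroup of $S$ contains a largest $\pi$-subgroup.
\end{lem}

\begin{proof}
Let $U$ be a $\pi$-subgroup of $S$. Let $P$ be minimal among the $F$-stable parabolic subgroups containing $U$, with $P=\oG$ allowed. Let $Q$ be its unipotent radical and $L=P/Q$. Then $(L/Z(L))_F$ is a direct product of groups $L_j$, each of which is $\PGL_2(q)$, $\PGL_3(q)$, $\PGL_4(q)$ or $\oG_F$. The image $U_j$ of $U$ in $L_j$ lies in no proper parabolic subgroup. So it is the image of a group $Y\le\GL_d(q)$ of odd order with $O_p(Y)=1$, where $d=2,3,4,8$ respectively. Moreover $Y$ is irreducible on $\F_q^d$ if $d\le4$.

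We compare $|U_j|$ with $|L_j|_p$. For $d=4,8$, Lemma~\ref{linear}(a) gives $|U_j|<q^{3d/2}=|L_j|_p$. Absolutely irreducible representations of $Y$ have odd degree. So for $d=2$ the group $Y$ is cyclic and $|U_j|\le(q+1)/2<q$. For $d=3$, either $Y$ is cyclic or Lemma~\ref{linear}(c) applies, and so $|U_j|\le3(q^2+q+1)$. This is less than $q^3$ if $q\ge5$. If $d=q=3$, then $U_j$ is not a $3$-group and $|L_j|=2^4\cdot3^3\cdot13$. Hence $13\in\pi$ and $|U_j|\le39$.

Outside this last case,
$$|U|\le|Q_F|\,|Z(L)_F|_\pi\prod_j|U_j|\le q^{12}(q-1)_\pi^4 .$$
The right side is the order of a $\pi$-Hall subgroup of a Borel subgroup of $S$. This proves the second assertion.

Now let $q=3$ and $13\in\pi$. We have shown that $|U|\le3^{12}$ unless $L$ has type $A_2$, and then $|U|\le3^9\cdot39$. The latter bound exceeds $3^{12}$, and it is attained because $\SL_3(3)$ contains a Frobenius group of order $39$. If $U$ attains it, then $O_3(U)=Q_F$, so $N_S(O_3(U))$ is a parabolic subgroup of type $A_2$. Triality permutes the three classes of such parabolic subgroups cyclically. So it does not fix the class of $U$.
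\end{proof}

\section{Proof of the main theorem}

Each of (a) and (b) says that $\lambda(G)=\lambda(A)\lambda(G/A)$ whenever $A$ is normal in $G$, so they are equivalent. Suppose that $3,13\in\pi$, and let $G$ be the extension of $\POm_8^+(3)$ by a triality automorphism. Then $\lambda(G)<\Lambda(G)$ by Lemmas~\ref{d4} and~\ref{ext}(b). Thus (a) implies (c).

Now assume (c). By Lemma~\ref{formula} it suffices to show that every nonabelian simple group is stable. Let $S$ be a counterexample of least order, and let $U$ be a largest $\pi$-subgroup of $S$. Then $U\ne1$, and $\Out(S)$ is not a $2$-group. So $S$ is not alternating, sporadic or the Tits group, and we write $S=O^{p'}(\oG_F)$ as above. Call a subgroup of $S$ {\it invariant} if its $S$-class is fixed by all elements of odd order in $\Out(S)$.

\bigskip
{\bf Step 1.} No proper invariant subgroup of $S$ contains a largest $\pi$-subgroup of $S$. In particular, $|U|$ is not a prime power.
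\bigskip

Suppose that $M$ is such a subgroup, and let $A/S$ be any $\pi$-subgroup of $\Out(S)$. Put $L=N_A(M)$. Then $A=SL$ and $M\le L\cap S<S$. The nonabelian composition factors of $L$ are smaller than $S$, so they are stable. Lemma~\ref{formula}, applied to $L$ and to $L\cap S$, gives
$$\lambda(A)\ge\lambda(L)=|A:S|\,\lambda(L\cap S)=|A:S|\,\lambda(S).$$
By Lemma~\ref{ext}(b), $A/S$ is admissible. So $S$ is stable, a contradiction. The last assertion follows because Sylow subgroups are invariant.

\bigskip
{\bf Step 2.} $S$ is not $\POm_8^+(q)$.
\bigskip

Suppose that it is. Borel subgroups are invariant, so $p\notin\pi$ by Step~1, Lemma~\ref{d4} and (c).

Let $W$ be the Weyl group of type $D_4$. The $S$-classes of $F$-stable maximal tori $T_w$ correspond to the conjugacy classes of elements $w\in W$, and this correspondence respects graph automorphisms. The elements of order $3$ in $W$ form one class, and the centralizer of such an element $c$ is $\langle-c\rangle$, of order $6$. The elements with $w^2=-1$ also form one class. Call $w$ {\it special} if $w^3=\pm1$ or $w^2=-1$. The class of a special element is fixed by all graph automorphisms. Together with Lemma~\ref{maxrank}, this shows that $N_S(T_w)$ is invariant for special $w$. It is a proper subgroup if $T_w\cap S\ne1$. So it suffices to find a largest $\pi$-subgroup that normalizes such a torus and meets it nontrivially.

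Lift $U$ isomorphically to $\Omega_8^+(q)$, and consider the natural module over $\overline{\F}_p$. It is a completely reducible self-dual $U$-module. Since $|U|$ is odd, its irreducible summands have odd dimension, and the nontrivial ones are not self-dual.

Suppose that $U$ is nonabelian. Then the module is the sum of a $3$-dimensional irreducible module $M$, its dual, and two $1$-dimensional modules. By Lemma~\ref{linear}(c), $U$ has a diagonalizable normal subgroup $U_0$ of index $3$. The weights of $U_0$ on $M$ and on $M^*$ form two $U$-orbits of length $3$. These orbits are distinct because $M\not\simeq M^*$, and the two remaining weights are $U$-invariant. Hence the connected centralizer of $U_0$ is a maximal torus $T_w$. It contains $U_0$ and is normalized by $U$. The image of $U$ in $W$ has order $3$ and centralizes $w$. So $w$ is special, as required.

Suppose that $U$ is abelian. Its connected centralizer in the orthogonal algebraic group is a product of general linear groups and an even-dimensional special orthogonal group, and has $U$ in its center. So $U$ lies in some $T_w$. If $3$ divides the order of $w$, then $w$ is special. Otherwise $w^4=1$, and
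$$|(T_w)_F|=(q-1)^i(q+1)^j(q^2+1)^k\quad\text{with } i+j+2k=4.$$
It follows that
$$|U|\le\max\{(q-1)_\pi^4,\ (q+1)_\pi^4,\ (q^2+1)_\pi^2\}.$$
The three numbers on the right are the $\pi$-parts of $|(T_v)_F|$ for $v=1$, $v=-1$ and $v^2=-1$. Since $|\oG_F:S|$ is a power of $2$, one of these three tori contains a largest $\pi$-subgroup of $S$. This completes Step~2.

\bigskip
{\bf Step 3.} $O_p(U)=1$, and no nontrivial normal subgroup of $U$ is toral.
\bigskip

By Step~2, every element of odd order in $\Out(S)$ is induced by $\oG_F\langle\sigma\rangle$. So all the subgroups $N_S(\oH)$ of Lemma~\ref{maxrank} are invariant. They include the parabolic subgroups of $S$. Hence $O_p(U)=1$ by Step~1 and the Borel--Tits theorem.

Let $E\ne1$ be a toral normal subgroup of $U$, and put $\oH=C_{\oG}(E)^\circ$. Then $\oH$ is $F$-stable, contains a maximal torus, and is normalized by $U$. The group $Z(\oH)\cap S$ contains $E$, so it is a nontrivial abelian normal subgroup of $N_S(\oH)$. Thus $N_S(\oH)\ne S$, contrary to Step~1.

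\bigskip
{\bf Step 4.} $\oG$ is not of type $A$.
\bigskip

Let $S=\PSL_n^\eta(q)$ with $\eta=\pm1$. Let $Y$ be a $\pi$-Hall subgroup of the preimage of $U$ in $\SL_n^\eta(q)$, so that $Y$ maps onto $U$. By Step~3 an abelian normal subgroup of $Y$ is a $p'$-group. It is therefore diagonalizable, and by Step~3 again it consists of scalars. Lemma~\ref{linear}(b) gives a divisor $e=\prod t^{a_t}$ of $n$, whose prime factors lie in $\pi$ and divide $q-\eta$, such that
\begin{equation}\label{bound}
|U|\ \text{ divides }\ \prod_t t^{2a_t}|\Sp_{2a_t}(t)|.
\end{equation}
Here $e>1$ because $U\ne1$, and so $|U|<\prod_t t^{2a_t^2+3a_t}$.

Suppose that $e$ has at least two prime factors. Then $n-2\ge3t^{a_t}-2\ge2a_t^2+3a_t$ for each of them. The diagonal subgroup of $S$ is abelian of order divisible by $(q-\eta)^{n-2}$. So $\lambda(S)\ge\prod_t t^{n-2}>|U|$, a contradiction.

Hence $e=t^a$, and
$$\lambda(S)\ge|S|_t\ge t^{n-2}(n!)_t\ge t^{b},\qquad\text{where } b=t^a-2+\frac{t^a-1}{t-1}.$$
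We have $b\ge2a^2+3a$ unless $e\in\{3,5,9\}$. In these three cases we take odd parts in \eqref{bound}. If $e=3$, then $U$ is a $3$-group, contrary to Step~1. If $e=5$, then $|U|\le25\cdot15<5^4=t^b$. If $e=9$, then $|U|\le81\cdot405<3^{11}=t^b$. Every case is contradictory.

\bigskip
{\bf Step 5.} The final contradiction.
\bigskip

Let $E$ be a minimal normal subgroup of $U$. By Step~3 it is a nontoral elementary abelian $t$-group with $t\ne2,p$, and $U$ is irreducible on it. By Step~4 we are in the situation of Lemma~\ref{nontoral}(b).

If $t=3$, then $U/C_U(E)$ is a subgroup of odd order in $\GL_2(3)$ or $\GL_3(3)$. It is irreducible, so it is not a $3$-group. Since $|\GL_2(3)|=2^4\cdot3$ and $|\GL_3(3)|=2^5\cdot3^3\cdot13$, we get $\{3,13\}\subseteq\pi$, contrary to (c).

So $t=5$ and $S=\oG_F=E_8(q)$. Put $N=N_{\oG}(E)$. If $gEg^{-1}\le S$, then $g^{-1}F(g)\in C_{\oG}(E)=E$. Two such conjugates are $S$-conjugate if the corresponding elements of $E$ lie in one orbit of the action
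$$z\mapsto n^{-1}zF(n)\qquad(z\in E,\ n\in N).$$
As $F$ is trivial on $E$, it is trivial on $N/E$. So this is an affine action of $N/E\simeq\SL_3(5)$ on its natural module. Since $H^1(\SL_3(5),\F_5^3)=0$ \cite{Bell}, the action has a fixed point, and hence exactly two orbits. Therefore the $\oG$-conjugates of $E$ that lie in $S$ form at most two $S$-classes. The group $\Aut(S)=S\langle\sigma\rangle$ permutes these classes, so elements of odd order in $\Out(S)$ fix each of them. Thus $N_S(E)$ is a proper invariant subgroup containing $U$. This contradicts Step~1 and proves Theorem~\ref{main}.

\section{Proofs of Theorems \ref{dich} and \ref{even}}

Theorem~\ref{dich}(a) is Lemma~\ref{formula}. We prove (b) in three steps.

\bigskip
{\bf Step 1.} Construction of $G_\Gamma$.
\bigskip

Let $B$ be minimal among the $\pi$-subgroups of $\Out(S)$ that are not admissible. It is nontrivial and solvable, so there is an epimorphism $\varepsilon\colon B\to(\F_r,+)$ for some prime $r$. Its kernel $B_0$ is admissible, as are all subgroups of $B_0$. Note that $\lambda(S)>1$. Fix positive integers $k$ and $l$ with
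$$2^k\ge r\qquad\text{and}\qquad(1-1/\lambda(S))^l\le1/r.$$
Put
$$D=\{(b_1,\dots,b_k)\in B^k\mid\varepsilon(b_1)=\dots=\varepsilon(b_k)\},\qquad T=D^V.$$
For $v\in V$ and $1\le i\le k$, let $\rho_{v,i}\colon T\to B$ be the coordinate projection. Let $x_v=\varepsilon\circ\rho_{v,i}$, which does not depend on $i$. The maps $x_v$ define an epimorphism $T\to\F_r^V$ with kernel $K=(B_0^k)^V$.

Let $\widehat B$ be the preimage of $B$ in $\Aut(S)$. Let $J$ be the subgroup of the regular wreath product $\widehat B\wr\F_r$ formed by the elements whose $r$ base coordinates are congruent modulo $S$. Then $J/S^r= B\times\F_r$.

Orient the edges of $\Gamma$ arbitrarily. Let $I$ be the set of quadruples $\alpha=(e,a,i,j)$, where $e=(u,v)$ is an edge, $a\in\F_r\setminus\{0\}$, $1\le i\le k$ and $1\le j\le l$. For each of them define a homomorphism
$$\varphi_\alpha\colon T\to B\times\F_r,\qquad \varphi_\alpha(z)=\bigl(\rho_{u,i}(z),\ x_v(z)-a\,x_u(z)\bigr).$$
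Finally, set
$$G=G_\Gamma=\{(z,(y_\alpha))\in T\times J^I\mid y_\alpha S^r=\varphi_\alpha(z)\text{ for all }\alpha\in I\}.$$
The groups $D$ and $J$ do not depend on $\Gamma$. So $G$ has a faithful permutation representation of degree $O(|V|+|E|)$, and generators can be written down in polynomial time.

The group $G$ has a normal subgroup $N=(S^r)^I$ with $G/N=T\in\X$. Hence $\Lambda(G)=|T|\lambda(S)^m$, where $m=r|I|$. Let $R\le T$ have preimage $G_R$ in $G$. For a simple factor $S_0$ of $N$ belonging to $\alpha=((u,v),a,i,j)$, the construction gives
\begin{equation}\label{out}
\Out_{G_R}(S_0)=\rho_{u,i}\bigl(\{z\in R\mid x_v(z)=a\,x_u(z)\}\bigr).
\end{equation}

\bigskip
{\bf Step 2.} $\lambda(G)\ge\Lambda(G)\,r^{-\tau(\Gamma)}$.
\bigskip

Let $C$ be a vertex cover of size $\tau(\Gamma)$. The subgroup
$$R=\{z\in T\mid x_v(z)=0\text{ for all }v\in C\}$$
has index $r^{\tau(\Gamma)}$ in $T$. Let $(u,v)$ be an edge and $z\in R$. Then one of $x_u(z)$ and $x_v(z)$ is zero, so $x_v(z)=a\,x_u(z)$ with $a\ne0$ forces both to be zero. Thus all the groups \eqref{out} lie in $B_0$ and are admissible. Now apply Lemma~\ref{ext}(b) to $G_R$.

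\bigskip
{\bf Step 3.} $\lambda(G)\le\Lambda(G)\,r^{-\tau(\Gamma)}$.
\bigskip

Let $H$ be an $\X$-subgroup of $G$ with image $R$ in $T$. Define three sets:
\begin{itemize}
\item $V_1$ consists of the vertices $v$ with $x_v(R)=0$;
\item $V_2$ consists of the vertices $v$ with $\rho_{v,i}(R\cap K)\ne B_0$ for every $i$;
\item $E_1$ consists of the edges for which one of the groups \eqref{out} equals $B$.
\end{itemize}
Clearly $|T:RK|\ge r^{|V_1|}$. Since $R\cap K$ lies in the product of its coordinate projections, $|K:R\cap K|\ge2^{k|V_2|}\ge r^{|V_2|}$. Each edge in $E_1$ gives at least $l$ simple factors of $N$ to which Lemma~\ref{ext}(a) applies. So $|H\cap N|\le\lambda(S)^m r^{-|E_1|}$. Altogether
$$|H|\le\Lambda(G)\,r^{-(|V_1|+|V_2|+|E_1|)}.$$

We claim that an edge $(u,v)$ with no end in $V_1\cup V_2$ lies in $E_1$. A group is not the union of two proper subgroups, so there is $z\in R$ with $x_u(z)\ne0$ and $x_v(z)\ne0$. Put $a=x_v(z)/x_u(z)$, and choose $i$ with $\rho_{u,i}(R\cap K)=B_0$. The corresponding group \eqref{out} contains $B_0$ and the element $\rho_{u,i}(z)\notin B_0$. So it equals $B$, as claimed.

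Thus $V_1\cup V_2$, together with one end of each edge in $E_1$, is a vertex cover. So $|V_1|+|V_2|+|E_1|\ge\tau(\Gamma)$, and Step~3 follows.

\bigskip
It remains to deduce the hardness statements. There is $\delta>0$ such that estimating $\tau(\Gamma)$ within a factor $1+\delta$ is NP-hard for cubic graphs \cite{CC}. For these graphs $\tau(\Gamma)\ge|V|/2$, and $G_\Gamma$ has degree $n=O(|V|)$. An estimate of $\lambda(G_\Gamma)$ within a factor $c^n$ gives $\tau(\Gamma)$ with additive error at most $n\log_r c$. For $c$ close enough to $1$ this is an estimate within a factor $1+\delta$. Theorem~\ref{dich} is proved.

\begin{proof}[Proof of Theorem~\ref{even}]
We find a group $S=\PSL_n(q)$ in which the inverse-transpose automorphism fixes no class of largest $\X$-subgroups. Since $2\in\pi$, such a group is not stable.

Suppose that $3\in\pi$. Every finite group embeds in some $\PSL_n(3)$, so there is a least $n$ with $S=\PSL_n(3)\notin\X$. As $\PSL_2(3)\in\X$, we have $n\ge3$. The stabilizers of points and of hyperplanes lie in $\X$, because their composition factors have order $2$ or $3$ or occur in $\PSL_{n-1}(3)$. They are exactly the proper subgroups of least index in $S$ \cite{Mazurov}. So the largest $\X$-subgroups form two classes, which the inverse-transpose automorphism interchanges.

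Suppose that $3\notin\pi$. If $5\in\pi$, take $S=\PSL_3(4)$ and $p=2$. Otherwise $7\in\pi$, and we take $S=\PSL_3(7)$ and $p=7$. The lists of maximal subgroups in \cite{Atlas} show that a largest subgroup $U$ of order prime to $3$ has shape $2^4{:}D_{10}$ in the first case and order $7^2\cdot32$ in the second. They also show that $O_p(U)$ is the unipotent radical of a point or hyperplane stabilizer. These groups $U$ are solvable $\pi$-groups, so they are the largest $\X$-subgroups. The inverse-transpose automorphism moves the class of $N_S(O_p(U))$, and hence it moves the class of $U$.
\end{proof}

\end{document}
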